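\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[scale=0.75]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\overline M}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\att}{\mathrm{att}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}

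\begin{document}

\title[Symmetrizing nef divisors]{Symmetrizing the nef cone of $\M_{0,n}$ takes exactly $2^n-2$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorchuk and Mellit showed that every F-nef divisor on $\M_{0,n}$ is pulled back from a symmetric F-nef divisor on some $\M_{0,N}$, with $N$ superexponential in $n$. We prove that for every $N\geq 2^n-2$, one attaching map lifts all F-nef, nef, and semiample divisors to symmetric divisors of the same kind, and makes the Mori cone of $\M_{0,n}$ a face of the Mori cone of $\M_{0,N}/S_N$. For $n\geq 7$, none of these statements holds for any smaller $N$. In characteristic other than $2$, the same threshold answers a question of Gibney, Keel, and Morrison about the nef cone of $\M_g$.
\end{abstract}

\maketitle

\section{Introduction}

Mumford asked for a description of the ample divisors on $\M_{g,n}$. We determine how large $N$ must be for this problem on $\M_{0,N}/S_N$, or on $\M_N$, to contain the whole problem on $\M_{0,n}$ by restriction to the boundary. The question grew out of two conjectures. Call a divisor \emph{F-nef} if it has non-negative degree on every F-curve, that is, on every one-dimensional stratum.

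\begin{conjecture}[{F-conjecture \cite[(0.2)]{GKM}}]\label{C:F}
Every F-nef divisor on $\M_{g,n}$ is nef.
\end{conjecture}

\begin{conjecture}[Symmetric F-conjecture]\label{C:sym}
Every $S_N$-invariant F-nef divisor on $\M_{0,N}$ is nef.
\end{conjecture}

Positive integers $a_1,\dots,a_n$ with sum $N$ define an \emph{attaching map} $\att_a\colon \M_{0,n}\to\M_{0,N}$, which replaces the $i^{th}$ marking by a fixed rational tail with $a_i$ markings. Using fixed tails of genus $a_i$ instead, we get a \emph{gluing map} $\M_{0,n}\to \M_N$. Gibney, Keel, and Morrison observed that suitable gluing maps are surjective on Picard groups, and left open whether they are surjective on nef cones \cite[Remark after (0.8)]{GKM}.

Fedorchuk and Mellit proved that every F-nef divisor on $\M_{0,n}$ is the pullback of a symmetric F-nef divisor under an attaching map \cite[Theorem 4.2]{FM}. They concluded that the symmetric and the non-symmetric F-conjectures, taken for all numbers of points, are equivalent \cite[Theorem 1.1]{FM}. Their $N$ is a multiple of a product of $n-1$ distinct primes, and so is at least $e^{(1+o(1))n\log n}$. Alexeev has since shown that Conjecture \ref{C:F} fails for $\M_{0,n}$ with $n$ large, in every characteristic \cite{Ale0,Alep}. Thus a lifting theorem for F-nef divisors does not settle the question for nef divisors.

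Our main result lifts nef and semiample divisors as well, and finds the exact range of $N$ in which lifting is possible. We work with $\QQ$-divisors over an algebraically closed field of any characteristic.

\begin{thm}\label{T:main}
For $n\geq 7$, the following conditions on $N$ are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N\geq 2^n-2$.
\item There is an attaching map $\M_{0,n}\to\M_{0,N}$ under which every F-nef divisor is the pullback of a symmetric F-nef divisor.
\item The same holds with ``nef'' in place of ``F-nef''.
\item The same holds with ``semiample'' in place of ``F-nef''.
\item There is an attaching map that identifies $\NE(\M_{0,n})$ with a face of $\NE(\M_{0,N}/S_N)$.
\end{enumerate}
Moreover, \textup{(a)} implies \textup{(b)--(e)} for all $n\geq 4$, with the weights
\[
a=(1,\,2,\,4,\,\dots,\,2^{n-2},\,N-2^{n-1}+1),
\]
and a single linear right inverse of $\att_a^*$ provides the lifts in \textup{(b)}, \textup{(c)}, and \textup{(d)}. Conversely, \textup{(e)} implies \textup{(a)} for all $n\geq 5$.
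\end{thm}

We also prove a version for $S_g$-invariant divisors on $\M_{0,g+n}$, with threshold $(g+1)2^n-2$; see Theorem \ref{T:lift} and Proposition \ref{P:sharp}.

The statement of \cite[Theorem 4.2]{FM} allows the attaching map to depend on the divisor. Our second result is that this freedom gains little, and gains nothing for large $n$.

\begin{thm}\label{T:one-divisor}
For $n\geq 100$, there is an ample divisor on $\M_{0,n}$ that is not the pullback of a symmetric F-nef divisor under any attaching map with $N<2^n-2$. For all $n\geq 4$, the same is true with $N<2^n-n(n-1)$.
\end{thm}

Theorem \ref{T:main} answers the question of \cite{GKM}, with the optimal genus:

\begin{cor}\label{C:Mg}
Suppose the characteristic is not $2$. If $n\geq 4$ and $g\geq 2^n-2$, then some gluing map $\M_{0,n}\to\M_g$ is surjective on nef cones and identifies $\NE(\M_{0,n})$ with a face of $\NE(\M_g)$. If $n\geq 7$ and $g<2^n-2$, then no gluing map is surjective on nef cones.
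\end{cor}

The lifting theorem also turns the equivalences of \cite{FM} into implications between individual moduli spaces:

\begin{cor}\label{C:conj}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose Conjecture \ref{C:F} fails for $\M_{0,n}$. Then over the same field, Conjecture \ref{C:sym} fails for all $N\geq 2^n-2$, and Conjecture \ref{C:F} fails for all $\M_g$ with $g\geq 2^n-2$ and all $\M_{g,k}$ with $(g+1)2^k\geq 2^n$.
\item In characteristic other than $2$, Conjecture \ref{C:F} for $\M_N$ implies Conjecture \ref{C:F} for every $\M_{g,n}$ with $n\geq 1$ and $(g+1)2^n\leq N+2$.
\end{enumerate}
\end{cor}

For example, \cite[Corollary 1.3]{Alep} gives counterexamples with $n=33, 28, 40, 17$ in characteristics $2,3,5,7$, and with $n=2p+2$ in characteristic $p\geq 11$. So in characteristic $7$, the F-conjecture fails for $\M_g$ for every $g\geq 131070$. The construction of \cite{FM} would need $g>10^{19}$ here.

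Three points remain open. We do not know whether (b), (c), or (d) implies (a) when $n=5,6$; for $n=4$ they do not, as $N=4$ shows. For $n<100$, we locate the threshold of Theorem \ref{T:one-divisor} only to within $n(n-1)$. Finally, we do not claim to find the least genus in which the F-conjecture fails.

As in \cite{GKM} and \cite{FM}, we lift a divisor arbitrarily and then add a large multiple of a class that pulls back to zero. In place of the functions on cyclic groups used in \cite{FM}, we take this class from one of Hassett's spaces or from a GIT quotient. We show that along each fiber of the reduction morphism, any divisor is a sum of pullbacks of its own restrictions. This lets us absorb one marking at a time into the symmetric ones, at the cost of doubling their number. The lower bounds come from linear relations among symmetric F-curves, which apply as soon as two subset sums of the weights coincide.

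\section{Generalities}

We write $[n]=\{1,\dots,n\}$. Throughout, $\cP$ stands for any one of the three properties \emph{F-nef}, \emph{nef}, \emph{semiample}. Each is preserved by non-negative rational combinations, holds for semiample divisors, and implies F-nefness.

\subsection{Divisor classes}
For a finite set $S$, let $\Fun(S)$ be the space of $\QQ$-valued functions $f$ on subsets of $S$ with $f(\varnothing)=0$ and $f(I)=f(S\setminus I)$. For $i,j\in S$, the \emph{cut function} $\chi_{i,j}$ equals $1$ on the subsets that separate $i$ from $j$, and $0$ on the others. Set
\[
P(S):=\Fun(S)/\Span(\chi_{i,j}),
\]
and let $D(f)$ be the class of $f$. If $|S|\leq 3$, then $P(S)=0$. If $|S|\geq 4$, then the formula
\[
D(f)=\sum_{i\in S} f(\{i\})\psi_i-\sum_{I,J} f(I)\Delta_{I,J},
\]
with one term for each boundary divisor, identifies $P(S)$ with $\Pic(\M_{0,S})\otimes\QQ$. This space has dimension $2^{|S|-1}-1-\binom{|S|}{2}$; see \cite{Keel} and \cite[\S2.1]{FM}.

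\subsection{Curve classes}
A partition of $S$ into four non-empty parts $X,Y,Z,W$ defines an F-curve class $c(X,Y,Z,W)$, and
\begin{multline}\label{E:degree}
D(f)\cdot c(X,Y,Z,W)=f(X)+f(Y)+f(Z)+f(W)\\ -f(X\cup Y)-f(X\cup Z)-f(X\cup W).
\end{multline}
These classes span the dual of $P(S)$. Summing over all of them, we define a linear form and a norm on $P(S)$:
\[
\deg D:=\sum_c D\cdot c,\qquad \|D\|:=\sum_c |D\cdot c|.
\]
If $D$ is F-nef, then $\deg D=\|D\|$.

For a $4$-element subset $T\subset S$, let $D_T$ be the pullback of a point of $\M_{0,T}\simeq\PP^1$. It is semiample. Its degree on an F-curve is $1$ if $T$ meets all four parts, and $0$ otherwise.

\subsection{Attaching and forgetful maps}
A map of finite sets $u\colon S\to S'$ induces, functorially, a linear map
\[
u_\#\colon P(S)\to P(S'),\qquad D(f)\mapsto D(f\circ u^{-1}).
\]

\begin{lemma}\label{L:functor}
If $D$ has property $\cP$, then so does $u_\#D$.
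\end{lemma}

\begin{proof}
Factoring through the image, we may assume that $u$ is surjective or injective, and that both sets have at least four elements. Consider the morphism $\M_{0,S'}\to\M_{0,S}$ which, in the first case, attaches at each $s\in S'$ a fixed tail marked by $u^{-1}(s)$, and in the second case forgets the markings outside $u(S)$. It sends the F-curve of a partition of $S'$ to the F-curve of the preimage partition, or contracts it if some part has empty preimage. By \eqref{E:degree}, $u_\#$ is the pullback along this morphism. The lemma follows.
\end{proof}

For $A\subsetneq S$, let $q_A\colon S\to A\sqcup\{*\}$ collapse $S\setminus A$ to $*$. The \emph{restriction} of $E\in P(S)$ to $A$ is
\[
E_A:=(q_A)_\#E.
\]
It is zero if $|A|\leq 2$. Otherwise it is the pullback of $E$ under the attaching map $\M_{0,A\sqcup\{*\}}\to\M_{0,S}$.

\subsection{Quotients}
Let $G$ be a group of permutations of $S$. We identify divisor classes on $\M_{0,S}/G$ with $P(S)^G$. The Mori cone $\NE(\M_{0,S}/G)$ then consists of the real linear forms on $P(S)^G$ that are non-negative on all nef classes. A \emph{face} of a cone is a subcone that contains two elements of the cone whenever it contains their sum.

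\begin{defn}
Let $\att\colon\M_{0,S}/G\to\M_{0,S'}/G'$ be induced by an attaching map. We call it \emph{split} if $\att^*\colon P(S')^{G'}\to P(S)^G$ has a linear right inverse that preserves each of the three properties $\cP$. We call it \emph{facial} if $\att_*$ is injective and maps $\NE(\M_{0,S}/G)$ onto a face of $\NE(\M_{0,S'}/G')$.
\end{defn}

Both notions are stable under composition.

\section{Divisors along the fibers of a weighted reduction}\label{S:reduction}

Fix $S$ with $|S|\geq 4$. A \emph{weighting} is a function $w\colon S\to(0,1]\cap\QQ$ such that either $w(S)>2$, or $w(S)=2$ and all weights are less than $1$. Here $w(A)=\sum_{i\in A}w(i)$. We call $A\subset S$ \emph{small} if $w(A)\leq 1$.

\subsection{Clusters}
Let $C$ be a stable $S$-pointed rational curve. We identify a node of $C$ with the partition of $S$ into its two sides, and call the node \emph{large} if neither side is small. A \emph{branch} of $C$ is a singleton or a side of a node. A \emph{cluster} of $C$ is a maximal small branch.

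Two branches are nested, are disjoint, or cover $S$. Since $w(S)\geq 2$, two small sets that cover $S$ are disjoint. Hence the clusters form a partition of $S$ with at least two parts.

\begin{lemma}\label{L:rho}
There is a morphism $\rho\colon\M_{0,S}\to Y$ to a projective variety such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item curves in the same fiber of $\rho$ have the same clusters and the same large nodes;
\item for every small $A$ with $|A|\geq 3$, the image of $\M_{0,A\sqcup\{*\}}\to\M_{0,S}$ lies in a fiber of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $w(S)>2$. By \cite[Theorems 2.1 and 4.1]{Hassett}, the $w$-stable rational curves have a projective moduli space $Y$, and there is a reduction morphism $\rho\colon \M_{0,S}\to Y$. It contracts the subcurve carrying each cluster to a smooth point. Thus two markings coincide on $\rho(C)$ exactly when they lie in one cluster, and the nodes of $\rho(C)$ are the large nodes of $C$. This gives (1) and (2).

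Suppose $w(S)=2$, so that there are no large nodes. Let $Y$ be the GIT quotient of $(\PP^1)^S$ by $\mathrm{SL}_2$ with linearization $w$, and let $\rho$ be Kapranov's morphism \cite{Kapranov}. We recall a construction valid in any characteristic. A configuration is semistable (respectively, stable) if each point of $\PP^1$ carries weight at most $1$ (respectively, less than $1$). Cross-ratios with a fixed triple of markings define a morphism $\M_{0,S}\to(\PP^1)^S$, which contracts $C$ onto the component separating the triple.

If $C$ has at least three clusters, then each has weight less than $1$, and all are attached to one component. Contracting onto that component gives a stable configuration. If $C$ has two clusters, then they are the sides of a node and have weight $1$. Contracting onto a component through this node gives a semistable configuration, whose associated closed orbit has one cluster at $0$ and the other at $\infty$. So the preimages of the semistable locus cover $\M_{0,S}$. The resulting local morphisms to $Y$ agree on $M_{0,S}$, and hence glue. In both cases $\rho(C)$ is a closed orbit in which the sets of coinciding markings are the clusters, and it does not depend on the subcurves carrying the clusters. This gives (1) and (2).
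\end{proof}

\subsection{Local decomposition}
Let $A_1,\dots,A_k$ be the clusters of $C$, indexed by $\ZZ/k$, and choose $b_j\in A_j$. Let $u_j\colon S\to S$ be the identity on $A_j$ and send $S\setminus A_j$ to $b_{j+1}$. For $E\in P(S)$, set
\[
\Pi_C(E):=\sum_{j=1}^k (u_j)_\#E .
\]
The map $u_j$ factors through $q_{A_j}$. By Lemma \ref{L:functor}, if every $E_{A_j}$ has property $\cP$, then so does $\Pi_C(E)$.

\begin{lemma}\label{L:local}
The class $E-\Pi_C(E)$ is a linear combination of boundary divisors that are disjoint from the fiber of $\rho$ through $[C]$.
\end{lemma}

\begin{proof}
Write $E=D(f)$, so that $E-\Pi_C(E)=D(h)$ with $h=f-\sum_j f\circ u_j^{-1}$. By Lemma \ref{L:rho}(1), every node of a curve in the fiber either is a large node of $C$ or has a side contained in a cluster of $C$. Singletons are also contained in clusters. It is therefore enough to modify $h$ by cut functions so that it vanishes on all subsets of clusters and on all large nodes of $C$.

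Let $I\subset A_i$. Then $u_i^{-1}(I)=I$. For $j\neq i$, the set $u_j^{-1}(I)$ is empty unless $j=i-1$ and $b_i\in I$, in which case it is $S\setminus A_{i-1}$. Hence
\[
h(I)=\begin{cases}-f(A_{i-1}) & \text{if $b_i\in I$,}\\ 0&\text{otherwise.}\end{cases}
\]
If $k=2$, then $f(A_1)=f(A_2)$, and we add $f(A_1)\chi_{b_1,b_2}$ to $h$. If $k\geq 3$, we add
\[
\frac12\sum_{j=1}^k f(A_{j-1})\bigl(\chi_{b_{j-1},b_j}+\chi_{b_j,b_{j+1}}-\chi_{b_{j-1},b_{j+1}}\bigr).
\]
On a subset $I$ of a cluster, the expression in parentheses equals $2$ if $b_j\in I$ and $0$ otherwise. So in both cases $h$ now vanishes on all subsets of clusters.

Next let $I\sqcup J$ be a large node. The component through this node on the side of $I$ has at least two other special points. Choose markings $i,i'\in I$ lying at or beyond two different ones, and choose $j,j'\in J$ in the same way. Any other node of $C$ has one side containing at most one of $i,i',j,j'$, while its other side contains $I$ or $J$ and so is not small. In particular, each cluster contains at most one of these four markings. The function
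\[
\theta=\tfrac12\bigl(\chi_{i,j}+\chi_{i',j'}-\chi_{i,i'}-\chi_{j,j'}\bigr)
\]
has $\theta(I)=1$, and vanishes on every set containing at most one of the four markings. Thus it vanishes on all other nodes of $C$ and on all subsets of clusters. Subtracting $h(I)\theta$ for each large node finishes the proof.
\end{proof}

\subsection{Key Lemma}

\begin{lemma}\label{L:key}
There is a semiample class $L\in P(S)$, invariant under all permutations preserving $w$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L_A=0$ for every small $A$;
\item if $E\in P(S)$ and $E_A$ has property $\cP$ for every small $A$, then $E+mL$ has property $\cP$ for every rational $m\geq\|E\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a very ample divisor $H$ on $Y$ such that $\rho_*\cO(\pm\Delta)\otimes\cO(H)$ is globally generated for every boundary divisor $\Delta$ and both signs. Set $L_0=\rho^*H$. The line bundle $\cO(\pm\Delta)$ is trivial over $Y\setminus\rho(\Delta)$. Hence $L_0\pm\Delta$ has no base points on the fibers of $\rho$ that are disjoint from $\Delta$.

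By Lemma \ref{L:local}, for every $C$ we can write
\[
E=\Pi_C(E)+\sum_\Delta e_\Delta\Delta,
\]
where $\Delta$ runs over the boundary divisors disjoint from the fiber through $[C]$, and the $e_\Delta$ are chosen to depend linearly on $E$. As $C$ varies, only finitely many operators $\Pi_C$ and sets of boundary divisors occur. So there is a positive integer $t$, independent of $C$ and $E$, with $\sum|e_\Delta|\leq t\|E\|$.

Let $L$ be the sum of the translates of $tL_0$ by the permutations preserving $w$. It is semiample and invariant, and (1) follows from Lemma \ref{L:rho}(2). For $m\geq \|E\|$ and any $C$, we have $E+mL=\Pi_C(E)+Q_C$, where
\[
Q_C=\sum_\Delta\bigl(|e_\Delta|L_0+e_\Delta\Delta\bigr)+\Bigl(mL-\sum_\Delta|e_\Delta|L_0\Bigr).
\]
The last term is semiample. Therefore some positive multiple of $Q_C$ has a section that does not vanish at $[C]$.

Under the hypothesis of (2), $\Pi_C(E)$ has property $\cP$ for every $C$. If $\cP$ is semiampleness, then no point $[C]$ lies in the stable base locus of $E+mL$, and we are done. If $\cP$ is nefness (respectively, F-nefness), let $Z$ be an irreducible curve (respectively, an F-curve), and choose $[C]\in Z$. Then $\Pi_C(E)\cdot Z\geq 0$ and $Q_C\cdot Z\geq 0$, so $(E+mL)\cdot Z\geq 0$.
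\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{Main construction}

\begin{prop}\label{P:criterion}
Let $w$ be a weighting of $S$, preserved by a group $G'$ of permutations. Let $A_0$ be a small set with $|A_0|\geq 3$, and let $G\subset G'$ be a subgroup fixing $S\setminus A_0$ pointwise. Suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every small set with at least three elements has a $G'$-translate contained in $A_0$;
\item restriction to $A_0$ maps $P(S)^{G'}$ onto $P(A_0\sqcup\{*\})^G$.
\end{enumerate}
Then $\att\colon\M_{0,A_0\sqcup\{*\}}/G\to\M_{0,S}/G'$ is split and facial.
\end{prop}

\begin{proof}
Take $L$ from Lemma \ref{L:key}, so that $\att^*L=0$. For $A\subset A_0$, the map $q_A$ factors through $q_{A_0}$. By (i) and Lemmas \ref{L:functor} and \ref{L:key}, every $E\in P(S)^{G'}$ satisfies
\begin{equation}\label{E:implication}
\att^*E \text{ has property $\cP$}\quad\Longrightarrow\quad E+mL\text{ has property $\cP$ for all $m\geq\|E\|$.}
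\end{equation}

By (ii), $\att^*$ has a linear right inverse $\Lambda_0$. Choose an integer $t$ with $\|\Lambda_0D\|\leq t\|D\|$ for all $D$, and set
\[
\Lambda D:=\Lambda_0D+t(\deg D)L.
\]
This is again a linear right inverse. If $D$ has property $\cP$, then $\deg D=\|D\|$, and $\Lambda D$ has property $\cP$ by \eqref{E:implication}. So $\att$ is split.

By (ii), $\att_*$ is injective. It maps the Mori cone into the face $\NE(\M_{0,S}/G')\cap L^\perp$. Let $z$ lie in this face. By \eqref{E:implication}, we have $E\cdot z\geq 0$ whenever $\att^*E$ is nef. Applying this to $\pm E$ with $\att^*E=0$, we see that $z=\att_*z_0$ for some $z_0$. Applying it to $E=\Lambda_0D$, we see that $D\cdot z_0\geq 0$ for every invariant nef $D$. Thus $z_0$ lies in the Mori cone, and $\att$ is facial.
\end{proof}

We note a familiar consequence, for use in the lower bound.

\begin{cor}\label{C:extremal}
Every F-curve spans an extremal ray of $\NE(\M_{0,S})$.
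\end{cor}

\begin{proof}
Suppose $|A_0|\geq3$ and $|S\setminus A_0|\geq 2$. Give weight $1/|A_0|$ to the points of $A_0$ and weight $1$ to the others. Proposition \ref{P:criterion} applies with trivial groups; condition (ii) holds because $q_{A_0}$ has a section. So attaching one tail is facial. An F-curve is the image of $\M_{0,4}$ under a composition of such maps.
\end{proof}

For $g+n\geq 4$, write $X_{g,n}:=\M_{0,g+n}/S_g$. The next proposition absorbs one distinguished marking into the symmetric ones.

\begin{prop}\label{P:merge}
Suppose $p,k\geq 0$ and $p+k\geq 3$. Assume that $M\geq 2p+1$, or that $M=2p$ and $k=0$. Then the map $X_{p,k+1}\to X_{M,k}$ that replaces one distinguished marking by a tail with $M-p$ symmetric markings is split and facial.
\end{prop}

\begin{proof}
If $(p,M)=(0,1)$, the map is the identity, so we exclude this case. Let $S=[M]\sqcup B$ with $|B|=k$, and take $A_0=[p]\sqcup B$, $G=S_p$, and $G'=S_M$. If $M=2p$ and $k=0$, give every point weight $1/p$. Otherwise, set
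\[
w=\min\Bigl\{1,\frac{3}{3p+1}\Bigr\}\ \text{ on $[M]$},\qquad w=\frac{1}{(3p+1)k}\ \text{ on $B$},
\]
so that $w(S)>2$. In both cases $w$ is a weighting, and a set with at least two elements is small exactly when it contains at most $p$ points of $[M]$. This gives condition (i) of Proposition \ref{P:criterion}.

For (ii), write an $S_p$-invariant class as $D(f)$, with $f$ made $S_p$-invariant by averaging. For $I\subset S$ with $i:=|I\cap[M]|\leq p$, put
\[
F(I)=F(S\setminus I):=f\bigl([i]\sqcup(I\cap B)\bigr),
\]
and put $F=0$ on the remaining subsets. Two prescriptions overlap only if $M=2p$, $B=\varnothing$, and $i=p$, and then both give $f([p])$. So $F\in\Fun(S)$ is well defined and $S_M$-invariant. It agrees with $f$ on subsets of $A_0$, whence $D(F)_{A_0}=D(f)$.
\end{proof}

\begin{thm}\label{T:lift}
Suppose $g+n\geq 4$ and $0\leq k<n$. Assume that $(N+1)2^k\geq(g+1)2^n$, or that $k=0$ and $N=(g+1)2^n-2$. Then there is a split and facial attaching map $X_{g,n}\to X_{N,k}$.
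\end{thm}

\begin{proof}
Set $g_j=(g+1)2^j-1$, so that $g_0=g$ and $g_{j+1}=2g_j+1$. The hypothesis says that $N\geq 2g_{n-k-1}+1$, or that $k=0$ and $N=2g_{n-1}$. Hence Proposition \ref{P:merge} applies to every arrow in
\[
X_{g_0,n}\to X_{g_1,n-1}\to\cdots\to X_{g_{n-k-1},k+1}\to X_{N,k}.\qedhere
\]
\end{proof}

When $g=k=0$, the successive tails carry $1,2,\dots,2^{n-2}$, and $N-2^{n-1}+1$ markings. This proves that (a) implies (b)--(e) in Theorem \ref{T:main} for all $n\geq 4$, in the stated form.

\subsection{Two relations among symmetric F-curves}
A symmetric divisor on $\M_{0,N}$ is the class of a function $I\mapsto\varphi(|I|)$, where $\varphi(0)=0$ and $\varphi(v)=\varphi(N-v)$. We write $\langle x,y,z,r\rangle$ for the class on $\M_{0,N}/S_N$ of an F-curve whose parts have sizes $x,y,z,r$.

\begin{lemma}\label{L:relations}
Let $x,y,z,r$ be positive integers.
\begin{enumerate}[label=\textup{(\arabic*)}]
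\item If $s=x+y+z$ and $N=2s+r$, then
\[
\langle x+y,z,s,r\rangle+\langle x+z,y,s,r\rangle-\langle y,z,x+s,r\rangle=\langle x+y,x+z,y+z,r\rangle .
\]
\item If $s=x+y$ and $N=2s+r$, then
\[
2\langle x,y,s,r\rangle=\langle x,x,2y,r\rangle+\langle y,y,2x,r\rangle .
\]
If $x\neq y$, the two classes on the right are not proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varphi$, set $\eta(v)=\varphi(v)-\varphi(v+r)$ for $0\leq v\leq 2s$. Since $N=2s+r$, we have $\eta(2s-v)=-\eta(v)$, and in particular $\eta(s)=0$. By \eqref{E:degree}, the degree of $\varphi$ on $\langle v_1,v_2,v_3,r\rangle$ is
\[
\varphi(r)+\eta(v_1)+\eta(v_2)+\eta(v_3).
\]
Now (1) follows from $\eta(x+s)=-\eta(y+z)$, and the relation in (2) follows from $\eta(2x)=-\eta(2y)$.

The function equal to $1$ on $\{1,\dots,N-1\}$ has degree $1$ on every F-curve. The function $v^2(N-v)^2$ has degree $-12v_1v_2v_3v_4$ on $\langle v_1,v_2,v_3,v_4\rangle$. On the two classes in (2), this gives $-24x^2yr$ and $-24xy^2r$, which proves the last claim.
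\end{proof}

\subsection{The threshold is optimal}
Let $S=[g]\sqcup B$ with $|B|=n$; Theorem \ref{T:main} needs only $g=0$. Fix positive integers $(a_i)_{i\in S}$ that are constant on $[g]$ and have sum $N$. Write $a(I)=\sum_{i\in I}a_i$. A \emph{coincidence} is a partition $S=I\sqcup J\sqcup R$ into three non-empty sets with $a(I)=a(J)$.

\begin{lemma}\label{L:pigeonhole}
If $N<(g+1)2^n-2$, then there is a coincidence in which at most one of $I$ and $J$ meets $[g]$.
\end{lemma}

\begin{proof}
Consider the $(g+1)2^n$ sets $[i]\sqcup B'$, where $0\leq i\leq g$ and $B'\subset B$. Suppose two distinct such sets $U,V$ have the same weight and are not complementary. Then $I=U\setminus V$ and $J=V\setminus U$ give the required coincidence. If there is no such pair, then each of $0,1,\dots,N$ is the weight of at most one of these sets, except that $N/2$ may occur twice. Hence $(g+1)2^n\leq N+2$.
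\end{proof}

A coincidence $(I,J,R)$ constrains the pullback $D=\att_a^*E$ of a symmetric divisor $E$ in two ways. In both, $X,Y,Z$ denote non-empty sets. If $R=X\sqcup Y\sqcup Z$, then
\begin{equation}\label{E:equality}
D\cdot c(I,J\cup X,Y,Z)=D\cdot c(J,I\cup X,Y,Z),
\end{equation}
since the two curves have the same class on $\M_{0,N}/S_N$. If $I=X\sqcup Y\sqcup Z$ and $E$ is F-nef, then Lemma \ref{L:relations}(1) gives
\begin{equation}\label{E:inequality}
D\cdot c(Y,Z,X\cup J,R)\leq D\cdot c(X\cup Y,Z,J,R)+D\cdot c(X\cup Z,Y,J,R).
\end{equation}

\begin{prop}\label{P:sharp}
If $n\geq 7$ and $N<(g+1)2^n-2$, then some $S_g$-invariant ample divisor on $\M_{0,g+n}$ is not the pullback under $\att_a$ of a symmetric F-nef divisor.
\end{prop}

\begin{proof}
Take a coincidence as in Lemma \ref{L:pigeonhole}. Since $n\geq 7$, one of its parts contains three points $x,y,z$ of $B$. Split this part as $X\sqcup Y\sqcup Z$ with $x\in X$, $y\in Y$, $z\in Z$. For a marking $t$ outside this part, consider the invariant nef divisor
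\[
D=\sum_{t'\in S_g\cdot t}D_{\{x,y,z,t'\}}.
\]

Suppose the split part is $I$ or $J$, say $I$. Take $t\in R$. The left side of \eqref{E:inequality} is positive. The right side is zero, because no set $\{x,y,z,t'\}$ meets both $J$ and $R$.

Suppose the split part is $R$. We may assume that $J\cap[g]=\varnothing$. Take $t\in I$. The left side of \eqref{E:equality} is positive. The right side is zero, because no set $\{x,y,z,t'\}$ meets $J$.

In either case, the constraint is still violated after we add to $D$ a small positive multiple of an invariant ample divisor.
\end{proof}

An ample divisor has all three properties $\cP$, and each of them implies F-nefness. So for $n\geq 7$, Proposition \ref{P:sharp} with $g=0$ shows that each of (b), (c), (d) implies (a).

From now on $g=0$. If $R=X\sqcup Y\sqcup Z$ and $T$ has one point in each of $I,X,Y,Z$, then $D_T$ violates \eqref{E:equality}. We record this:

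\begin{lemma}\label{L:small-R}
If $\att_a^*\colon P([N])^{S_N}\to P([n])$ is surjective, then every coincidence has $|R|\leq 2$. \qed
\end{lemma}

It remains to show that (e) implies (a) for $n\geq 5$. Suppose $\att_a$ is facial and $N<2^n-2$. By Lemma \ref{L:pigeonhole}, there is a coincidence; choose one with $|R|$ maximal. Since $(\att_a)_*$ is injective, Lemma \ref{L:small-R} gives $|R|\leq 2$. So we may assume that $|I|\geq 2$, and write $I=X\sqcup Y$ with both parts non-empty. We have $a(X)\neq a(Y)$, as otherwise $(X,Y,J\cup R)$ would contradict maximality. By Lemma \ref{L:relations}(2), the image of $c(X,Y,J,R)$ does not span an extremal ray. But $c(X,Y,J,R)$ does, by Corollary \ref{C:extremal}, and a facial map preserves extremal rays. This contradiction completes the proof of Theorem \ref{T:main}. \qed

\section{Proof of Theorem \ref{T:one-divisor}}

Call $a=(a_1,\dots,a_n)$ \emph{surjective} if $\att_a^*\colon P([N])^{S_N}\to P([n])$ is surjective. We show that surjective weights below the threshold are close to powers of $2$. Their coincidences are then so unbalanced that one divisor violates \eqref{E:inequality} for all of them.

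\begin{lemma}\label{L:unbalanced}
Let $a$ be surjective. Then $N\geq 2^n-n(n-1)$. If also $N<2^n-2$, then every coincidence has $\min\{|I|,|J|\}<1+3\log_2n$.
\end{lemma}

\begin{proof}
Set $K=n(n-1)$, and let $\sigma$ be the number of distinct sums $a(U)$ for $U\subset[n]$. The pullback of a symmetric divisor depends only on the values of $\varphi$ at these sums. These values range over a space of dimension $\lceil\sigma/2\rceil-1$, in which the non-zero function $v(N-v)$ gives the zero class. Hence $\lceil\sigma/2\rceil-2\geq 2^{n-1}-1-K/2$, so that
\begin{equation}\label{E:sigma}
\sigma>2^n-K .
\end{equation}
Since $N\geq\sigma-1$, the first claim follows.

Now suppose $N<2^n-2$. Order the weights so that $a_1\leq\dots\leq a_n$, and write $a_j=2^{j-1}+e_j$. By \eqref{E:sigma}, fewer than $K$ of the integers $0,\dots,N$ fail to be subset sums. A subset sum less than $a_j$ comes from a subset of $[j-1]$. Therefore $e_j<K$ for all $j$. On the other hand, $\sum_j e_j=N-2^n+1>-K$. It follows that $e_j>-nK$ for all $j$.

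Given a coincidence, let $l$ be the largest element of $I\cup J$. Say $l\in J$, and put $J_0=J\setminus\{l\}$. Then $a_l+a(J_0)=a(I)\leq a([l-1])-a(J_0)$, and so
\[
2a(J_0)\leq a([l-1])-a_l=-1+\sum_{j<l}e_j-e_l<2nK .
\]
Thus the subsets of $J_0$ have at most $nK$ distinct sums, and $\sigma\leq nK+2^n-2^{|J_0|}$. By \eqref{E:sigma}, $2^{|J_0|}<(n+1)K<n^3$.
\end{proof}

Let $D_0=D(f_0)$, where $f_0(U)=-\min\{|U|,n-|U|\}$. Up to scale, this is the symmetric GIT polarization studied in \cite{AS}.

\begin{lemma}\label{L:D0}
The divisor $D_0$ is nef. Its degree on an F-curve is positive if all four parts have fewer than $n/2$ elements, and is zero otherwise.
\end{lemma}

\begin{proof}
By \eqref{E:degree}, its degree on an F-curve with parts of sizes $m_1\leq m_2\leq m_3\leq m_4$ is $\max\{0,\min\{2m_1,n-2m_4\}\}$.

For nefness we use cyclic orderings, as in \cite{Fed}. Given a stable curve $C$, embed its dual tree in the plane, and so label the markings by $\ZZ/n$ in such a way that every branch is an interval. The function $h=\frac12\sum_{i\in\ZZ/n}\chi_{i,\,i+\lfloor n/2\rfloor}$ satisfies $h(U)\leq\min\{|U|,n-|U|\}$, with equality on intervals. Hence $D_0=D(f_0+h)$ is an effective combination of boundary divisors not containing $[C]$. So $D_0$ is even semiample.
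\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one-divisor}]
There are finitely many $a$ with $N<2^n-2$. For the non-surjective ones, the images of $\att_a^*$ form a finite union $W$ of proper subspaces of $P([n])$. By Lemma \ref{L:unbalanced}, any ample divisor outside $W$ proves the second statement.

Now let $n\geq 100$, and let $a$ be surjective with $N<2^n-2$. By Lemmas \ref{L:pigeonhole}, \ref{L:small-R}, and \ref{L:unbalanced}, there is a coincidence with
\[
|J|+|R|<3+3\log_2n\leq n/4-1 .
\]
Write $I=X\sqcup Y\sqcup Z$ with $|Y|=|Z|=\lceil n/4\rceil$. Then $|X\cup Y|=|X\cup Z|>n/2$, while each of $Y$, $Z$, $X\cup J$, and $R$ has fewer than $n/2$ elements. By Lemma \ref{L:D0}, $D_0$ violates \eqref{E:inequality}, and hence so does every divisor close to $D_0$.

Thus there is a neighborhood of $D_0$ that contains no pullback of a symmetric F-nef divisor for any surjective $a$ with $N<2^n-2$. Since $D_0$ is nef, this neighborhood contains an ample divisor outside $W$.
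\end{proof}

\section{Proofs of Corollaries \ref{C:Mg} and \ref{C:conj}}

For $g\geq 1$, let $\fl\colon \M_{0,g+k}/S_g\to\M_{g,k}$ be the flag map, which attaches a fixed tail of genus $1$ at each of the $g$ symmetric markings. In characteristic other than $2$, \cite[Theorems (0.7) and (0.8)]{GKM} state that $\fl^*$ is surjective on nef cones, and that $\fl_*$ identifies $\NE(\M_{0,g+k}/S_g)$ with a face of $\NE(\M_{g,k})$. They also state that the F-conjecture for $\M_{g,k}$ is equivalent to the F-conjecture for $S_g$-invariant divisors on $\M_{0,g+k}$.

\begin{proof}[Proof of Corollary \ref{C:Mg}]
The action of a gluing map on numerical classes does not depend on the fixed tails. So the gluing map with genera $a_1,\dots,a_n$ may be taken to be $\fl\circ\att_a$. The corollary now follows from Theorem \ref{T:main} and the results just quoted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:conj}]
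If $X_{g,n}\to X_{N,k}$ is split, then an F-nef divisor on $X_{g,n}$ that is not nef lifts to an F-nef divisor on $X_{N,k}$, which cannot be nef either. With Theorem \ref{T:lift} and the equivalence quoted above, this proves (2). (For $g+n\leq 3$, the genus $0$ statement is vacuous.)

For (1), let $(g+1)2^k\geq 2^n$, or let $(g,k)=(2^n-2,0)$. Then $\M_{0,g+k}$ carries an $S_g$-invariant F-nef divisor $D(F)$ that is not nef. Indeed, we apply Theorem \ref{T:lift} if $k<n$, and pull back along a forgetful map if $k\geq n$. This proves the assertion about Conjecture \ref{C:sym} and the case $g=0$.

For $g\geq 1$, we pass to $\M_{g,k}$ directly, so as to include characteristic $2$. Take $F$ to be $S_g$-invariant. For $0\leq i\leq g$ and a set $I$ of distinguished markings, put
\[
b_{i,I}=F([i]\sqcup I)+t\,m(g+k-m),\qquad\text{where } m=i+|I|.
\]
Consider
\[
E=\alpha\lambda-b_{\irr}\delta_{\irr}-\sum b_{i,I}\delta_{i,I},
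\]
where $\delta_{0,\{j\}}=-\psi_j$. The function $m(g+k-m)$ is the sum of all cut functions, so $\fl^*E=D(F)$, and $E$ is not nef. By \cite[Theorem (2.1)]{GKM}, which does not use the restriction on the characteristic, $E$ is F-nef provided that $D(F)$ is F-nef and
\[
b_{i,I}\geq 0,\qquad b_{i,I}+b_{j,J}\geq b_{i+j,I\sqcup J},\qquad 2b_{\irr}\geq b_{i,I},\qquad \alpha-12b_{\irr}+b_{1,\varnothing}\geq 0 .
\]
The function $m(g+k-m)$ is positive for $0<m<g+k$ and strictly subadditive on positive arguments. So the first two families of inequalities hold for $t\gg0$. We then choose $b_{\irr}\gg 0$, and finally $\alpha\gg0$.
\end{proof}

\begin{thebibliography}{GKM02}

\bibitem[Ale26a]{Ale0}
V.~Alexeev, \emph{The F-conjecture is false}, preprint (2026), arXiv:2612.44920.

\bibitem[Ale26b]{Alep}
V.~Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, preprint (2026), arXiv:2612.44928.

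\bibitem[AS08]{AS}
V.~Alexeev and D.~Swinarski, \emph{Nef divisors on $\M_{0,n}$ from GIT}, arXiv:0812.0778.

\bibitem[Fed14]{Fed}
M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\M_{0,n}$}, arXiv:1407.7839.

\bibitem[FM25]{FM}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[GKM02]{GKM}
A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[Has03]{Hassett}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Kap93]{Kapranov}
M.~Kapranov, \emph{Chow quotients of Grassmannians. I}, I.~M.~Gel'fand Seminar, Adv. Soviet Math. \textbf{16}, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem[Kee92]{Keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

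\end{thebibliography}

\end{document}
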